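\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[margin=0.85in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mx}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Nonlinear Price Impact in High Dimensions: an Approximation Scheme and the Price of Linear Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}
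\maketitle

\begin{abstract}
We study long-run mean-variance trading of many assets under power-law price impact with cross-impacts. The problem contains the ergodic equation with superquadratic Hamiltonian that governs the utility loss from small nonlinear impact. For costs that are sums of powers of linear factors, we show that there is no curse of dimensionality. For each fixed $\delta>0$, the optimal loss and a strategy are computed to relative accuracy $\delta$ in polynomial time, however ill-conditioned risk and liquidity are. The proof rests on an error bound for strategies of bounded polynomial degree that depends only on the impact exponent. For linear strategies we find the exact worst case in the small-impact problem: under the square-root law, their loss exceeds the optimum by less than $4.9\%$, for any number of assets. For general convex homogeneous costs, such dimension-free bounds hold if and only if the cost norms are uniformly $K$-convex.
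\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 91G10, 93E20, 65C05, 46B09.

\medskip
\noindent\textbf{Keywords:} nonlinear price impact, portfolio choice, ergodic control, curse of dimensionality, Wiener chaos.

\tableofcontents

\section{Introduction}

An investor who rebalances a large portfolio moves prices against herself. In the models that go back to Almgren and Chriss \cite{AC,A}, the price concession is a power $\alpha$ of the trading rate, so that costs are homogeneous of degree $p=1+\alpha$. When $\alpha=1$, optimal strategies are linear and are found from matrix equations in any dimension \cite{GP,MMKS}. Empirical estimates of $\alpha$, however, lie near $1/2$; see \cite{ATHL} and the discussion in \cite{BIMS}.

For $p\in(1,2)$ and a single asset, Guasoni and Weber \cite{GW} and Cay\'e, Herdegen and Muhle-Karbe \cite{CHMK} reduced the small-impact problem to an ordinary differential equation. For $d$ assets, Bayraktar, Cay\'e and Ekren \cite{BCE} showed, under regularity assumptions, that the leading-order utility loss is governed by the constant $\lambda$ in the first corrector equation
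\begin{equation}\label{eq:corr}
\tfrac12\,x\cdot\Gamma x-\Phi(D\varpi)+\tfrac12\Tr(\sigma\sigma^\top D^2\varpi)=\lambda,\qquad x\in\R^d .
\end{equation}
Here $\Phi$ is the convex conjugate of the trading cost and is homogeneous of degree $m=p/(p-1)>2$. Ergodic problems of this kind also give the lower bounds for optimal tracking in \cite{CRT}, and their existence theory is developed in \cite{I,BM}. The difficulty is to solve them. In \cite{BCE} this is done for one impact function, chosen so that \eqref{eq:corr} splits into scalar equations, and it is asked whether a large class of impact functions allows some simplification. Otherwise one has to use grid methods such as \cite{CC}, whose size is exponential in $d$.

In this article we solve the problem to any fixed relative accuracy in polynomial time (Theorem~\ref{thm:main}). The result covers all costs $\sum_j|b_j\cdot\theta|^p$, and hence every example in \cite{BCE}, with arbitrary risk matrices. It also covers the G\^arleanu--Pedersen model with return predictors and power-law impact of any size.

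Behind the algorithm is a structural result (Theorem~\ref{thm:poly}). Strategies that are polynomials of degree $n$ in the past noise are optimal up to a relative error $C_pn^{-a}$, where $a>0$ and $C_p$ depend on $p$ alone. For $n=1$ we determine the best constant for \eqref{eq:corr}. It equals $1.0485\ldots$ when $\alpha=1/2$, and it leads to a matrix formula that gives $\lambda$ within $2.4\%$ in every dimension. Finally, Theorem~\ref{thm:dich} identifies all families of convex homogeneous costs for which strategies of bounded degree admit a dimension-free guarantee.

The closest work on linear strategies is that of Brokmann, Itkin, Muhle-Karbe and Schmidt \cite{BIMS}. They evaluate linear rules under power-law impact through Gaussian moments, and observe performance losses below $2\%$ against a numerical optimizer. We know of no earlier proof of a bound that is uniform in the market. On the algorithmic side, multilevel Picard methods \cite{HJK} handle high-dimensional equations on a finite horizon with globally Lipschitz nonlinearity; neither condition holds for \eqref{eq:corr}. We borrow from Cetin, Chen and Goldberg \cite{CCG} and Zhang and Jaillet \cite{ZJ} the idea of evaluating the iterates of a first-order method by recursive simulation. The cost of that approach is exponential in the number of iterations. Our task is therefore to reach a given \emph{relative} accuracy in a number of iterations that is independent of the dimension and of the many time scales of a multi-asset market.

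We do this with a conditional gradient method \cite{FW}. Each step solves a trading problem with quadratic costs, whose weights are optimized anew. Its convergence rate is dimension-free because a nearly optimal strategy of bounded degree has comparable $L^p$ and $L^2$ norms. That strategy is built from complex hypercontractivity \cite{We,Ep} and, for general costs, from Pisier's theorem \cite{P}. The use of conformal maps onto the hypercontractivity domain follows Eskenazis and Ivanisvili \cite{EI}.

Section~\ref{s:model} describes the model, Section~\ref{s:main} states the results, and Section~\ref{s:ex} gives examples. Section~\ref{s:chaos} contains the estimates for polynomial strategies, and Section~\ref{s:proof} the algorithm and its analysis. The Appendix connects the model to \eqref{eq:corr} and treats the examples.

\subsection{Notation}
We fix $p\in(1,2)$ and put
\[
m=\frac p{p-1},\qquad \beta=\frac{2-p}{p}\in(0,1),\qquad a=\frac2\pi\arccos\beta\in(0,1).
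\]
The $L^r$ norm of a standard normal variable is $\gamma_r$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the norm defining the trading cost, and $\|\cdot\|_*$ for its dual. For random vectors, $|h|_r=(\E|h|^r)^{1/r}$, and $\|h\|_r$ and $\|h\|_{*,r}$ are defined likewise. We put $\langle g,h\rangle=\E[g\cdot h]$. Constants $C_p$ depend only on $p$, and constants $C$ only on $p$ and the accuracy $\delta$. Both may change between lines.

\section{The Model}\label{s:model}

\subsection{The Trading Problem}
Let $B$ be a two-sided $k$-dimensional Brownian motion on its canonical space, with shifts $\tau_t$. Let $\cF_t$ be the completed $\sigma$-field of the increments up to time $t$. For an $\cF_0$-measurable $h$ we write $h_t=h\circ\tau_t$. The predictors are $Y=\int_{-\infty}^0e^{\Theta s}dB_s$, where the eigenvalues of $\Theta\in\R^{k\times k}$ have positive real parts. The frictionless target position has increments
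\[
\xi_t=\int_0^tFY_s\,ds+\sigma B_t,\qquad F,\sigma\in\R^{d\times k},
\]
and we assume $\xi\not\equiv0$. Risk is measured by a symmetric positive definite matrix $\Gamma$. Trading at rate $\theta$ costs $c(\theta)=\|\theta\|^p$ for some norm on $\R^d$. We call $c$ a \emph{factor cost} if
\begin{equation}\label{eq:factor}
c(\theta)=\sum_{j=1}^J|b_j\cdot\theta|^p
\end{equation}
for vectors $b_1,\dots,b_J$ that span $\R^d$.

\begin{defn}
A \emph{strategy} is a pair $x=(X,\theta)$ of $\cF_0$-measurable random vectors, with $X\in L^2$ and $\theta\in L^p$, such that
\begin{equation}\label{eq:dyn}
X_t-X=\int_0^t\theta_s\,ds-\xi_t,\qquad t\ge0 .
\end{equation}
It has \emph{degree $n$} if $X$ and $\theta$ lie in the sum of the Wiener chaoses of order at most $n$. It is \emph{linear} if it has degree one. Its \emph{loss} is
\[
\cJ(x)=\tfrac12\E[X\cdot\Gamma X]+\E c(\theta).
\]
We write $\lambda$ for the infimum of $\cJ$ over all strategies, and $\lambda_n$ for the infimum over those of degree $n$.
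\end{defn}

Thus $X$ is the displacement from the target. Linear strategies exist by Lemma~\ref{lem:LQ}. We have $\lambda>0$, since $|\xi_t|_p\le2|X|_2+t|\theta|_p$. Taking expectations in \eqref{eq:dyn} gives $\E\theta=0$.

\begin{remark}
Suppose that expected excess returns are $\Gamma\sigma Y_t$, as in \cite{GP}. The Markowitz portfolio is then $\sigma Y_t$, which corresponds to $F=-\sigma\Theta$. The mean-variance reward of a position $H$ is $\frac12\sigma Y\cdot\Gamma\sigma Y-\frac12X\cdot\Gamma X-c(\dot H)$ with $X=H-\sigma Y$. So $\lambda$ is the exact loss caused by price impact, small or not.
\end{remark}

\subsection{The Corrector Equation}
Working with stationary strategies is no restriction, and the case $F=0$ is equation \eqref{eq:corr}. The following is proved in the Appendix.

\begin{prop}\label{prop:erg}
(i) The number $\lambda$ is the infimum, over all progressively measurable $\theta$, of
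\[
\limsup_{T\to\infty}\frac1T\,\E\int_0^T\big(\tfrac12X_t\cdot\Gamma X_t+c(\theta_t)\big)dt,\qquad X_t=\int_0^t\theta_s\,ds-\xi_t .
\]
(ii) Let $F=0$, let $\sigma$ be invertible, and let $\Phi$ be the convex conjugate of $c$. Suppose that $\varpi\in C^2(\R^d)$ is bounded below, that $D\varpi$ has at most linear growth, and that $\varpi$ solves \eqref{eq:corr} with a constant right-hand side. Then that constant is $\lambda$.
\end{prop}

The correctors of \cite{BCE} satisfy the conditions in (ii). In the Black--Scholes model, their expansion of the utility loss is an explicit multiple of $\lambda$ \cite[Proposition~3.1]{BCE}.

\section{Main Results}\label{s:main}

\subsection{The Main Result}
We count operations on real numbers, including elementary functions and uniform or Gaussian random draws. Linear systems, matrix exponentials and symmetric eigendecompositions are charged a cost polynomial in their order. For a factor cost, let $\kappa$ be the ratio of the extreme eigenvalues of $\Gamma^{-1}\sum_jb_jb_j^\top$, and put
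\[
L=\min\{d,\ 2+\log_2(J\kappa)\}.
\]

\begin{thm}\label{thm:main}
Fix $\delta\in(0,1)$. There is a randomized algorithm which, for every model with a factor cost, returns a number $\hat\lambda$ and a strategy $\hat x$ such that, with probability at least $2/3$,
\[
|\hat\lambda-\lambda|\le\delta\lambda\qquad\text{and}\qquad\cJ(\hat x)\le(1+\delta)\lambda .
\]
The number of operations is at most
\begin{equation}\label{eq:time}
C\,(J+k)^{C_p}\big(L^{C}+\log(2+|\log\lambda|)\big).
\end{equation}
If $F=0$, the term $\log(2+|\log\lambda|)$ can be omitted.
\end{thm}

\begin{remark}
(i) Since $L\le d\le J$, the bound is polynomial in the dimensions for all values of $\kappa$. Moreover $L^C\le C'J\kappa$, where $C'$ depends only on $p$ and $\delta$. So if $\kappa$ grows polynomially with $J$, the degree of the polynomial does not depend on $\delta$.

(ii) The strategy $\hat x$ is an average of at most $C$ accounts. Each follows a linear feedback rule towards a corrected target. The correction is an explicit feedforward network of depth at most $C$. Its activation is the impact function $\sgn(y)|y|^{p-1}$, and its inputs are lagged values of linear filters of $B$.

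(iii) The scheme is not fully polynomial. Our bound is doubly exponential in $\delta^{-1/a}$, and we make no claim of practical speed. We do not approximate the function $\varpi$, and we do not treat proportional costs.
\end{remark}

\subsection{Polynomial Strategies}

\begin{thm}\label{thm:poly}
For every model with a factor cost the following hold.
\begin{enumerate}
\item[(i)] $\lambda_n\le(1+C_pn^{-a})\lambda$ for all $n\ge1$.
\item[(ii)] $\lambda_1\le(\gamma_p\gamma_m)^{p}\lambda$.
\item[(iii)] If $F=0$, then $\lambda_1\le(\gamma_p\gamma_m)^{2p/(p+2)}\lambda$.
\end{enumerate}
The constant in (iii) is the smallest that is valid in all dimensions, even for $c(\theta)=\sum_i|\theta_i|^p$.
\end{thm}

Every cost allowed in \cite{BCE} is the $p$-th power of a norm, so it is natural to ask how far this extends. A family $\cN$ of finite-dimensional normed spaces is called \emph{uniformly $K$-convex} if there is an integer $\nu$ such that no member has a subspace $2$-isomorphic to $\ell_1^\nu$. Let $\rho_n(\cN)$ be the supremum of $\lambda_n/\lambda$ over all models whose cost norm belongs to $\cN$.

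\begin{thm}\label{thm:dich}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cN$ is uniformly $K$-convex;
\item[(b)] $\rho_n(\cN)\to1$ as $n\to\infty$;
\item[(c)] $\rho_n(\cN)<\infty$ for some $n$.
\end{enumerate}
\end{thm}

\section{Examples of Impact Functions}\label{s:ex}

\subsection{Factor Costs and the Square-Root Law}
Taking the $b_j$ along the coordinate axes gives asset-by-asset impact with arbitrary correlations. This is the case left unsolved in \cite[Section~4.2]{BCE}. Taking them to be the rows of the square root of the covariance matrix gives the main example there. One may add any number of further terms for sector or market-wide order flow.

For weights $w\in(0,\infty)^J$ put
\begin{equation}\label{eq:Lambda}
\Lambda_w=\sum_{j=1}^Jw_j^{-\beta}\,b_jb_j^\top,\qquad c_p=\frac{p+2}2\,p^{-p/(p+2)} .
\end{equation}
The substitution $X\mapsto\Gamma^{1/2}X$ replaces $(\Gamma,F,\sigma,b_j)$ by $(I,\Gamma^{1/2}F,\Gamma^{1/2}\sigma,\Gamma^{-1/2}b_j)$ and leaves $\kappa$ unchanged. So we may assume $\Gamma=I$.

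\begin{prop}\label{prop:formula}
Let $F=0$ and $\Gamma=I$. For a factor cost put
\[
\varrho=\tfrac12\inf\Big\{\Tr\big(\sigma^\top\Lambda_w^{1/2}\sigma\big):\ w_j>0,\ \textstyle\sum_jw_j=1\Big\}.
\]
Then
\[
c_p\,(\varrho/\gamma_m)^{2p/(p+2)}\le\lambda\le\lambda_1=c_p\,(\gamma_p\varrho)^{2p/(p+2)} .
\]
The value $\lambda_1$ is approached by feedback rules $\theta=-s\Lambda_w^{-1/2}X$ with a scalar $s>0$.
\end{prop}

The infimum defining $\varrho$ is a convex program by Lemma~\ref{lem:Psi}. For the square-root law, $p=3/2$ and $m=3$, so that
\[
(\gamma_p\gamma_m)^{2p/(p+2)}=1.0485\ldots,\qquad(\gamma_p\gamma_m)^p=1.0864\ldots,\qquad a=0.78\ldots
\]
The geometric mean of the two bounds in Proposition~\ref{prop:formula} is therefore within $2.4\%$ of $\lambda$. With return predictors and impact of any size, the loss of the best linear strategy exceeds $\lambda$ by less than $8.7\%$.

\subsection{Extremal Examples}
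In both examples below, $F=0$, $\sigma$ is invertible, and risk is concentrated on a few factors.

\begin{prop}\label{prop:sharp}
For $c(\theta)=\sum_{i=1}^d|\theta_i|^p$, the supremum of $\lambda_1/\lambda$ over $d$, $\Gamma$ and $\sigma$ is at least $(\gamma_p\gamma_m)^{2p/(p+2)}$.
\end{prop}

\begin{prop}\label{prop:bad}
Suppose that the cost norm has a quotient $2$-isomorphic to $\ell_\infty^\nu$, where $\nu\ge4$. Then there are $\Gamma$ and $\sigma$ for which $\lambda_1/\lambda\ge(\log\nu)^{p/(p+2)}/C_p$.
\end{prop}

Propositions~\ref{prop:formula}--\ref{prop:bad} are proved in the Appendix.

\section{The Chaos Estimates}\label{s:chaos}

Let $\Pi_l$ be the projection onto the $l$-th Wiener chaos. It is bounded on $L^p$, and polynomials in finitely many Wiener integrals are dense in $L^p$ \cite{J}. On such polynomials define $T_z=\sum_lz^l\Pi_l$ for $z\in\mathbb C$. For $z\in[-1,1]$, Mehler's formula shows that $T_z$ contracts $\|\cdot\|_p$, whatever the norm. All these operators act coordinatewise on vectors.

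\begin{lemma}\label{lem:mult}
Let $Q=\sum_{l\le n}q_l\Pi_l$ have real coefficients and $q_1>0$. If $x$ is a strategy, then $q_1^{-1}Qx$ is a strategy of degree $n$. If $|q_l|\le M$ for all $l$ and $\|Qh\|_p\le M\|h\|_p$ for all $h$, then $\lambda_n\le(M/q_1)^2\lambda$.
\end{lemma}

\begin{proof}
The $\Pi_l$ commute with the shifts and preserve $\cF_0$-measurability, and $Q\xi_t=q_1\xi_t$. Applying $Q$ to \eqref{eq:dyn} gives the first claim. The two terms of the loss are multiplied by at most $(M/q_1)^2$ and $(M/q_1)^p$, and $M\ge q_1$.
\end{proof}

\begin{lemma}\label{lem:scale}
If $F=0$, then $\lambda=c_p\inf_x\big(|\Gamma^{1/2}X|_2\|\theta\|_p\big)^{2p/(p+2)}$. The same formula holds for $\lambda_1$, with the infimum over linear strategies.
\end{lemma}

\begin{proof}
Compose $(s^{1/2}X,s^{-1/2}\theta)$ with the Brownian scaling $\omega\mapsto s^{-1/2}\omega(s\,\cdot)$. The result is a strategy of the same degree, with loss $\frac s2|\Gamma^{1/2}X|_2^2+s^{-p/2}\|\theta\|_p^p$. Minimize over $s>0$.
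\end{proof}

For $b\in(0,1)$ consider the lens $\cL_b$, the closure of $\{z:|\arg\frac{1-z}{1+z}|<b\pi/2\}$. It is the image of the closed unit disk under
\[
z_b(u)=\frac{1-\chi^b}{1+\chi^b},\qquad\chi=\frac{1-u}{1+u}.
\]
This map is continuous, analytic in the interior, and real on $[-1,1]$. It satisfies $z_b(0)=0$ and $|z_b|\le1$. Since $\operatorname{Re}\chi^b\ge0$, we have $|1-z_b|\le2\min(1,|\chi|^b)$. Hence
\begin{equation}\label{eq:corner}
|1-z_b(e^{it})|\le2|t|^b,\qquad|t|\le\pi .
\end{equation}
We use the theorem of Weissler and Epperson \cite{We,Ep}: in every dimension, $T_z$ contracts the complex Gaussian $L^p$ norm if $|p-2||1-z^2|\le p(1-|z|^2)$. Since $\cos\arg\frac{1-z}{1+z}=(1-|z|^2)/|1-z^2|$, this region is $\cL_a$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For a scalar $f\in L^p$, write $\Pi_1f=sZ$ with $Z$ standard normal and $s\ge0$. Then $s=\E[fZ]\le\gamma_m|f|_p$, so
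\begin{equation}\label{eq:first}
|\Pi_1f|_2\le\gamma_m|f|_p,\qquad|\Pi_1f|_p\le\gamma_p\gamma_m|f|_p .
\end{equation}
Applying this to each $b_j\cdot\theta$ gives $\|\Pi_1\theta\|_p\le\gamma_p\gamma_m\|\theta\|_p$. Also $\Pi_1$ contracts $|\Gamma^{1/2}X|_2$, and $\Pi_1x$ is a linear strategy. This proves (ii), and (iii) follows from Lemma~\ref{lem:scale}. The optimality of the constant is Proposition~\ref{prop:sharp}.

For (i), let $k_n$ be the Fej\'er kernel of degree $n$, with total mass one, and define
\[
Q=\int_{-\pi}^{\pi}T_{z_a(e^{it})}\,k_n(t)\,dt=\sum_lq_l\Pi_l,\qquad q_l=\int_{-\pi}^\pi z_a(e^{it})^l\,k_n(t)\,dt .
\]
The $q_l$ are real by symmetry, and $|q_l|\le1$. The function $z_a^l$ vanishes to order $l$ at the origin, so its Fourier coefficients of index below $l$ vanish. Thus $q_l=0$ for $l>n$. As an average of contractions, $Q$ contracts scalar $L^p$ norms. By \eqref{eq:factor} it therefore contracts $\|\cdot\|_p$. Finally, $k_n(t)$ is at most an absolute constant times $\min(n,1/(nt^2))$, so \eqref{eq:corner} gives
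\[
1-q_1\le2\int_{-\pi}^\pi|t|^ak_n(t)\,dt\le C_pn^{-a}.
\]
Lemma~\ref{lem:mult} proves (i) for large $n$. The remaining values of $n$ are covered by (ii).
\end{proof}

For general norms, a bound on some lens is enough.

\begin{lemma}\label{lem:taylor}
Suppose that $\|\operatorname{Re}T_zh\|_p\le M\|h\|_p$ for all $z\in\cL_b$ and all $\R^d$-valued polynomials $h$. Then $\lambda_n\le(1+\delta)\lambda$ for all $n$ above a threshold that depends only on $(b,M,\delta)$. In particular, $\lambda_n\to\lambda$ for every fixed norm.
\end{lemma}

\begin{proof}
Expand $T_{z_b(u)}=\sum_lu^lQ_l$. Since $z_b(0)=0$, each $Q_l$ is a real combination of $\Pi_0,\dots,\Pi_l$. For $l\ge1$,
\[
Q_l=\frac1\pi\int_{-\pi}^\pi\operatorname{Re}T_{z_b(e^{it})}\cos(lt)\,dt .
\]
So $Q_l$ has norm at most $2M$ for $\|\cdot\|_p$. It has norm at most $2\le2M$ on $L^2$. For $r\in(0,1)$, the operator $Q=\sum_{l\le n}r^lQ_l$ therefore differs from the contraction $T_{z_b(r)}$ by at most $e=2Mr^{n+1}/(1-r)$ in both norms. Lemma~\ref{lem:mult} gives $\lambda_n\le\big((1+e)/(z_b(r)-e)\big)^2\lambda$ as soon as $e<z_b(r)$. Choose $r$ close to $1$, and then $n$ large. A fixed norm is equivalent to that of $\ell_p^d$, so it satisfies the hypothesis with $b=a$.
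\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
We use two consequences of Pisier's theorem \cite{P}; see also \cite{Ma}. First, a family is uniformly $K$-convex if and only if the family of its duals is. Second, for such a family there are $s>0$ and $M$ such that $T_{e^{-y}}$ has norm at most $M$ on the complexified vector-valued $L^p$ spaces whenever $|\operatorname{Im}y|\le s\operatorname{Re}y$. The uniform statements follow by applying the theorem to $\ell_2$-sums of members of the family. The Gaussian form follows from the one on the discrete cube by the central limit theorem, as in \cite{Be}.

Assume (a). Every nonzero $z\in\cL_b$ has the form $\pm e^{-y}$, where
\[
\operatorname{Re}y\ge0,\qquad|\operatorname{Im}y|\le\pi/2,\qquad|\sin\operatorname{Im}y|\le\tan(b\pi/2)\sinh\operatorname{Re}y .
\]
If $\operatorname{Re}y\ge\pi/(2s)$, then $y$ lies in the above sector. Otherwise it does so by the last inequality, provided $b$ is small in terms of $s$. Since $T_{-1}$ is an isometry, Lemma~\ref{lem:taylor} gives (b). Clearly (b) implies (c).

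Now suppose that (a) fails. For every $\nu$, some dual contains a $2$-isomorphic copy of $\ell_1^\nu$. So some member of $\cN$ has a quotient $2$-isomorphic to $\ell_\infty^\nu$, and Proposition~\ref{prop:bad} gives $\rho_1=\infty$. If $\theta$ has degree $n$, then $z\mapsto T_z\theta$ is a polynomial of degree at most $n$. Its norm on $[-1,1]$ is at most $\|\theta\|_p$, and its derivative at $0$ is $\Pi_1\theta$. Bernstein's inequality, applied after composing with a linear functional, gives $\|\Pi_1\theta\|_p\le n\|\theta\|_p$. Hence $\lambda_1\le n^p\lambda_n$, and $\rho_n=\infty$ for every $n$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Throughout this section, $c$ is a factor cost and $\Gamma=I$. H\"older's inequality and the $(p-1)$-H\"older continuity of $\sgn(y)|y|^{p-1}$ give
\begin{equation}\label{eq:smooth}
\begin{gathered}
\|\nabla c(y)\|_*\le2\|y\|^{p-1},\qquad\|\nabla c(y)-\nabla c(y')\|_*\le2p\|y-y'\|^{p-1},\\
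c(y+h)\le c(y)+\nabla c(y)\cdot h+2\|h\|^p .
\end{gathered}
\end{equation}

\subsection{Quadratic Costs}
Put
\[
\cW=\Big\{w\in\R^J:\ w_j\ge\frac1{2J},\ \sum_jw_j\le1\Big\},\qquad\mx\theta=\Big(\sum_j|b_j\cdot\theta|_2^p\Big)^{1/p}.
\]
For $w\in\cW$, $y\in\R^d$ and $\theta\in L^2$ we have
\begin{equation}\label{eq:holder}
\|y\|^2\le y\cdot\Lambda_wy,\qquad\mx\theta^2\le\min_{w\in\cW}\E[\theta\cdot\Lambda_w\theta]\le2\mx\theta^2 .
\end{equation}
The first two inequalities are H\"older's inequality. For the third, take $w_j=\frac12\big(|b_j\cdot\theta|_2^p/\mx\theta^p+1/J\big)$. Given $\eta>0$, define
\[
K_w=(\eta\Lambda_w)^{-1/2},\qquad\cQ_w(x)=\tfrac12|X|_2^2+\tfrac12|K_w^{-1}\theta|_2^2 .
\]
By \eqref{eq:holder}, duality, and the bounds $1\le w_j^{-\beta}\le2J$, we have for $w,w'\in\cW$
\begin{equation}\label{eq:compare}
\|y\|\le\eta^{-1/2}|K_w^{-1}y|,\qquad|K_wy|\le\eta^{-1/2}\|y\|_*,\qquad\cQ_w\le2J\,\cQ_{w'} .
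\end{equation}
The condition number of $K_w$ is at most $(2J\kappa)^{1/2}$. Its spectrum therefore meets at most $L$ dyadic intervals $[r,2r)$.

For a symmetric positive definite matrix $K$ and $h\in L^2(\cF_0;\R^d)$, let
\[
A_Kh=\int_0^\infty Ke^{-Ks}h_{-s}\,ds,\qquad A_K^*h=\int_0^\infty Ke^{-Ks}\,\E[h_s|\cF_0]\,ds .
\]
These operators are adjoint to each other. Diagonalizing $K$ shows that they are contractions on $L^2$. Let $R_K=\int_0^\infty e^{-Ks}Fe^{-\Theta s}ds$, which solves $KR_K+R_K\Theta=F$. Let $x^K=(X^K,\theta^K)$ be the linear strategy given by the feedback $\theta^K=K(R_KY-X^K)$; it is the rule of \cite{GP}.

\begin{lemma}\label{lem:LQ}
The strategies with $\theta\in L^2$ are exactly the pairs
\begin{equation}\label{eq:param}
X=X^K+A_Ku,\qquad\theta=\theta^K+K(u-A_Ku),\qquad u\in L^2(\cF_0;\R^d).
\end{equation}
For these, $\frac12|X|_2^2+\frac12|K^{-1}\theta|_2^2=q_K+\frac12|u|_2^2$ with a constant $q_K$. If $F=0$, then $q_K=\frac12\Tr(\sigma^\top K^{-1}\sigma)$.
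\end{lemma}

\begin{proof}
With $v=X+K^{-1}\theta$, equation \eqref{eq:dyn} reads $dX_t=K(v_t-X_t)dt-d\xi_t$. For each $v\in L^2(\cF_0;\R^d)$, its unique stationary solution is $X=A_Kv-\int_{-\infty}^0e^{Ks}d\xi_s$. It\^o's formula for $X\cdot K^{-1}X$ and stationarity give
\[
\langle X,K^{-1}\theta\rangle=\langle X,K^{-1}FY\rangle-\tfrac12\Tr(\sigma^\top K^{-1}\sigma).
\]
Since $A_K^*K^{-1}FY=R_KY$, it follows that
\[
\tfrac12|X|_2^2+\tfrac12|K^{-1}\theta|_2^2=\tfrac12|v|_2^2-\langle X,K^{-1}\theta\rangle=\tfrac12|v|_2^2-\langle v,R_KY\rangle+\text{const}.
\]
Put $u=v-R_KY$.
\end{proof}

\begin{lemma}\label{lem:Psi}
For $g\in L^2(\cF_0;\R^d)$ and $w\in(0,\infty)^J$, let $\Psi_g(w)=\min_x\{\langle g,\theta\rangle+\cQ_w(x)\}$. The minimizer $x_w=(X_w,\theta_w)$ is given by \eqref{eq:param} with $K=K_w$ and
\begin{equation}\label{eq:u}
u=-(I-A_K^*)Kg .
\end{equation}
The function $\Psi_g$ is convex and differentiable, with
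\begin{equation}\label{eq:grad}
\partial_j\Psi_g(w)=-\tfrac12\eta\beta\,w_j^{-\beta-1}\,|b_j\cdot\theta_w|_2^2 .
\end{equation}
On $\cW$ we have $|\nabla\Psi_g(w)|\le2J\cQ_w(x_w)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LQ}, the objective equals $\langle(I-A_K^*)Kg,u\rangle+\frac12|u|_2^2$ plus a constant. This gives \eqref{eq:u}. The function $y^2/t^\beta$ is jointly convex on $\R\times(0,\infty)$, so the objective is jointly convex in $(x,w)$. Hence $\Psi_g$ is convex. At $w$ it is touched from above by the smooth function $w'\mapsto\langle g,\theta_w\rangle+\cQ_{w'}(x_w)$, which gives \eqref{eq:grad}. Summing over $j$ and using $w_j\ge1/(2J)$ gives the last bound.
\end{proof}

We minimize $\Psi_g$ over $\cW$ by projected gradient descent. Suppose that the gradient estimates have norm at most $G_0$ and error at most $e$. The diameter of $\cW$ is at most $2$. So the standard analysis shows that, with step size $2/(G_0\sqrt T)$, the average $\bar w$ of $T$ iterates satisfies
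\begin{equation}\label{eq:pgd}
\Psi_g(\bar w)\le\min_\cW\Psi_g+2G_0/\sqrt T+2e .
\end{equation}

\subsection{The Normalization}\label{ss:norm}
We first find $\lambda$ up to a factor $C_p$. For $\eta>0$ let $\phi(\eta)=\min_\cW\Psi_0$. When $g=0$, the values and gradients of $\Psi_0$ are computed exactly from a Lyapunov equation. By \eqref{eq:compare}, these values vary by a factor at most $2J$ on $\cW$. Thus \eqref{eq:pgd} gives $\phi(\eta)$ within a factor $2$ after $O(J^6)$ steps.

The infimum of $\eta y^2/2+\eta^{-1/\beta}$ over $\eta>0$ is a constant multiple of $y^p$. By \eqref{eq:holder}, $\inf_\eta(\phi(\eta)+\eta^{-1/\beta})$ is therefore within a factor $C_p$ of $\inf_x(\frac12|X|_2^2+\mx\theta^p)$. The latter is at least $\lambda$, because $\|\theta\|_p\le\mx\theta$. It is at most $\gamma_m^p\lambda$, by applying $\Pi_1$ and \eqref{eq:first}. Since $\phi$ is nondecreasing, $\lambda$ is within a factor $C_p$ of $\eta_*^{-1/\beta}$, where $\eta_*$ solves $\phi(\eta)=\eta^{-1/\beta}$.

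Both $\phi(\eta)$ and $\eta/\phi(\eta)$ are nondecreasing. Hence $\eta\mapsto\phi(\eta)^{-\beta}$ is a $\beta$-contraction in the variable $\log\eta$, and we can evaluate it with error at most $1$ in that variable. Iterate from $\eta=1$ until two successive logarithms differ by at most $4/(1-\beta)$. This takes at most $C_p\log(2+|\log\lambda|)$ steps and determines $\eta_*$ up to a factor $C_p$. If $F=0$, then $\phi(\eta)=\eta^{1/2}\phi(1)$ and no iteration is needed.

Multiplying $(F,\sigma)$ by $s$ and $c$ by $s^{2-p}$ multiplies strategies by $s$ and losses by $s^2$. It does not change $\kappa$. We may therefore assume
\begin{equation}\label{eq:normal}
1/C_p\le\lambda\le1 .
\end{equation}
It now suffices to achieve additive errors $O(\delta)$ with absolute implied constants, and then to replace $\delta$ by $\delta/C_p$.

\subsection{The Parameters}
By Theorem~\ref{thm:poly}, there is a strategy $x^*$ of degree $n=\lceil C_p\delta^{-1/a}\rceil$ with $\cJ(x^*)\le\lambda+\delta\le2$. It enters only the analysis. In particular $\|\theta^*\|_p\le2$.

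A scalar $f$ of degree $n$ satisfies $|f|_4\le3^{n/2}|f|_2$ by hypercontractivity \cite{J}. H\"older's inequality then gives $|f|_2\le3^n|f|_1$. Hence $\mx{\theta^*}\le2\cdot3^n$. From now on we fix
\[
\eta=\delta/(4\cdot9^n).
\]
By \eqref{eq:holder}, there is $w^*\in\cW$ such that
\begin{equation}\label{eq:comp}
\E c(\theta^*)+\cQ_{w^*}(x^*)\le\lambda+2\delta\le3 .
\end{equation}
Since $p<2$, we can choose $D\ge2$ so large that
\begin{equation}\label{eq:D}
\tfrac12\eta D^2>4+G(D+2),\qquad\text{where }G=2(D+1)^{p-1}.
\end{equation}
Then choose $\e\in(0,\delta]$ and an integer $N$ such that
\begin{equation}\label{eq:eN}
4\e^{p-1}(D+2)\le\delta,\qquad\frac{2D^2}N+\frac{8D^2N^{1-p}}{2-p}\le\delta .
\end{equation}
The numbers $\eta,D,G,\e,N$ depend only on $p$ and $\delta$.

\subsection{The Samplers}\label{ss:sample}
A \emph{sampler} of an $\cF_0$-measurable $h$ is a function $\hat h(\omega,\zeta)$ of the history $\omega$ up to time $0$ and of an independent seed $\zeta$, such that $\E[\hat h|\cF_0]=h$. Norms of samplers include the expectation over the seed.

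Let $K=K_w$ with $w\in\cW$. For each dyadic interval $[r,2r)$ that meets the spectrum of $K$, let $E_r$ be the spectral projection. Draw an independent exponential time $s_r$ of rate $r$ and an independent seed $\zeta_r$. Define
\[
\hat A\hat h=\sum_rr^{-1}E_rKe^{-(K-r)s_r}\,\hat h(\tau_{-s_r}\omega,\zeta_r).
\]
Define $\hat A^*\hat h$ by the same formula with a different history in place of $\tau_{-s_r}\omega$: prolong $\omega$ by an independent Brownian path of duration $s_r$, and view the result from its endpoint.

Integrating over the seeds shows that $\hat A\hat h$ and $\hat A^*\hat h$ are samplers of $A_Kh$ and $A_K^*h$. The matrices in the sum have norm at most $2$, and the new histories have the Wiener law. Hence
\begin{equation}\label{eq:Ahat}
|\hat A\hat h|_m\le2L|\hat h|_m,\qquad|\hat A^*\hat h|_m\le2L|\hat h|_m .
\end{equation}

Now let $\hat g$ be a sampler of $g$ with $\|\hat g\|_{*,m}\le G$, and let $u$ be given by \eqref{eq:u}. Then $\hat u=-(I-\hat A^*)K\hat g$ is a sampler of $u$. By \eqref{eq:compare} and \eqref{eq:Ahat}, the three samplers $\hat u$, $\hat A\hat u$ and $\hat u-\hat A\hat u$ have $L^m$ norm at most $9L^2G\eta^{-1/2}$. Average each of them over
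\[
S=\big\lceil(9L^2G/(\eta\e))^2\big\rceil
\]
independent seeds, keeping the history fixed. This reduces their $L^2$ errors to at most $\e\eta^{1/2}$. Substituting in \eqref{eq:param}, we obtain samplers $\tilde u,\tilde X,\tilde\theta$ of $u,X_w,\theta_w$ with
\begin{equation}\label{eq:err}
|\tilde u-u|_2\le\e\eta^{1/2},\qquad|\tilde X-X_w|_2\le\e,\qquad\|\tilde\theta-\theta_w\|_2\le\e .
\end{equation}
Each of them calls $\hat g$ at most $S(1+L)^2\le CL^6$ times.

By \eqref{eq:compare} and \eqref{eq:comp}, $q_K\le6J$. Since $x^K$ is Gaussian and $L\le J$, it follows that
\begin{equation}\label{eq:crude}
\cQ_w(x_w)\le CJ,\qquad|\tilde X|_m+\|\tilde\theta\|_m\le CJ^2 .
\end{equation}

\begin{lemma}\label{lem:weights}
Given such a sampler $\hat g$, one can find $w\in\cW$ with $\Psi_g(w)\le\min_\cW\Psi_g+\delta$, with failure probability at most $1/(10N)$. This uses at most $CJ^{C_p}$ gradient steps and evaluations of samplers $\tilde\theta$.
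\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Psi} and \eqref{eq:crude}, $|\nabla\Psi_g|\le CJ^2$ on $\cW$. By \eqref{eq:pgd}, it suffices to perform $CJ^4$ steps with gradient error at most $\delta/4$.

Draw a history, and evaluate $b_j\cdot\tilde\theta$ on it with two independent seeds. The product has mean $|b_j\cdot\theta_w|_2^2$, and its $L^{m/2}$ norm is at most $CJ^4$. Put $r=\min(2,m/2)>1$. By the von Bahr--Esseen inequality \cite{vBE}, the mean of $T$ independent products has $L^r$ error at most $CJ^4T^{1/r-1}$. Now use \eqref{eq:grad}, Markov's inequality, and a union bound over the steps and the coordinates. They show that $T=CJ^{C_p}$ is enough.
\end{proof}

\subsection{The Iteration}
Start from $\hat g^0=0$. For $i=0,\dots,N-1$, do the following.
\begin{enumerate}
\item[1.] With $g^i=\E[\hat g^i|\cF_0]$, find weights $w^{i+1}$ by Lemma~\ref{lem:weights}.
\item[2.] Let $x^{i+1}=(X^{i+1},\theta^{i+1})$ be the minimizer in Lemma~\ref{lem:Psi} for $(g^i,w^{i+1})$. Let $u^{i+1}$ be its input \eqref{eq:u}, and let $\tilde u^{i+1},\tilde X^{i+1},\tilde\theta^{i+1}$ be the samplers of Section~\ref{ss:sample}.
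\item[3.] Define the sampler $\hat g^{i+1}=\nabla c\big(\frac1{i+1}\sum_{l\le i+1}\tilde\theta^l\big)$.
\end{enumerate}
Only the weights are stored. The samplers are recursive procedures, and they are run with fresh seeds. Let $\bar x^i=(\bar X^i,\bar\theta^i)$ be the average of $x^1,\dots,x^i$; it is a strategy.

\begin{prop}\label{prop:iter}
With probability at least $9/10$, all $N$ weight searches succeed. In that case $\|\hat g^i\|_{*,m}\le G$ for all $i$, and $\cJ(\bar x^N)\le\lambda+5\delta$.
\end{prop}

\begin{proof}
Write $\cQ^l=\cQ_{w^l}(x^l)$ and $\cQ^*=\cQ_{w^*}(x^*)$. Suppose that $\|\hat g^l\|_{*,m}\le G$ for all $l\le i$, and that the searches up to and including the one for $w^{i+1}$ succeed. Then
\begin{equation}\label{eq:oracle}
\langle g^i,\theta^{i+1}\rangle+\cQ^{i+1}\le\langle g^i,\theta^*\rangle+\cQ^*+\delta .
\end{equation}
Put $y=\|\theta^{i+1}\|_2$. By \eqref{eq:compare}, \eqref{eq:comp} and \eqref{eq:oracle},
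\[
\tfrac12\eta y^2\le\cQ^{i+1}\le4+G(y+2).
\]
So \eqref{eq:D} yields $y\le D$ and $\cQ^{i+1}\le D^2$. By \eqref{eq:err}, the argument of $\nabla c$ in Step~3 has $\|\cdot\|_p$ norm at most $D+1$. Since $(p-1)m=p$, \eqref{eq:smooth} gives $\|\hat g^{i+1}\|_{*,m}\le G$. By induction, Lemma~\ref{lem:weights} applies at every stage, and a union bound gives the stated probability.

Suppose now that all searches succeed. By \eqref{eq:smooth}, \eqref{eq:err} and Jensen's inequality,
\[
\|g^i-\nabla c(\bar\theta^i)\|_{*,m}\le4\e^{p-1},\qquad i\ge1 .
\]
We have $\|\theta^{i+1}-\theta^*\|_p\le D+2$. By \eqref{eq:eN}, inequality \eqref{eq:oracle} therefore remains true with $\nabla c(\bar\theta^i)$ in place of $g^i$ and $2\delta$ in place of $\delta$.

Let $V_i=i\,\E c(\bar\theta^i)+\sum_{l\le i}\cQ^l$, so that $V_1\le2D^2$. Apply the last inequality of \eqref{eq:smooth} with $h=(\theta^{i+1}-\bar\theta^i)/(i+1)$. Then use the modified form of \eqref{eq:oracle}, the convexity of $c$, and \eqref{eq:comp}:
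\begin{align*}
V_{i+1}-V_i&\le\E c(\bar\theta^i)+\langle\nabla c(\bar\theta^i),\theta^{i+1}-\bar\theta^i\rangle+\cQ^{i+1}+8D^2(i+1)^{1-p}\\
&\le\E c(\bar\theta^i)+\langle\nabla c(\bar\theta^i),\theta^*-\bar\theta^i\rangle+\cQ^*+2\delta+8D^2(i+1)^{1-p}\\
&\le\lambda+4\delta+8D^2(i+1)^{1-p}.
\end{align*}
Summing and using \eqref{eq:eN} gives $V_N/N\le\lambda+5\delta$. Finally $\frac12|\bar X^N|_2^2\le\frac1N\sum_l\cQ^l$, so $\cJ(\bar x^N)\le V_N/N$.
\end{proof}

\subsection{The Output and the Operation Count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Proposition~\ref{prop:iter}, where $\cJ(\bar x^N)\le6$. Consider perturbations of $\bar X^N$ by at most $\e$ in $|\cdot|_2$ and of $\bar\theta^N$ by at most $2\e$ in $\|\cdot\|_p$. They change $\frac12|X|_2^2+\|\theta\|_p^p$ by $O(\delta)$.

\emph{The value.} By \eqref{eq:err}, the random variable
\[
\tfrac12\Big|\frac1N\sum_l\tilde X^l\Big|^2+c\Big(\frac1N\sum_l\tilde\theta^l\Big)
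\]
has mean $\lambda+O(\delta)$. By \eqref{eq:crude}, its $L^{m/2}$ norm is at most $CJ^4$. Let $\hat\lambda$ be the average of $CJ^{C_p}$ independent copies. As in Lemma~\ref{lem:weights}, $|\hat\lambda-\lambda|=O(\delta)$ with probability at least $9/10$.

\emph{The strategy.} Draw one seed $\zeta$ and freeze it. For almost every $\zeta$, the function $\tilde u^l(\cdot,\zeta)$ belongs to $L^2(\cF_0;\R^d)$. Inserting it in \eqref{eq:param} with $K=K_{w^l}$ gives an exact strategy, namely the feedback $\theta=K(R_KY+\tilde u^l-X)$. Let $\hat x$ be the average of these $N$ strategies.

The operators $A_K$ are contractions. So \eqref{eq:compare} and \eqref{eq:err} show that $\hat x$ is a perturbation of $\bar x^N$ of the above size, when norms include the expectation over $\zeta$. Thus the nonnegative variable $\cJ(\hat x)-\lambda$ has mean $O(\delta)$. By Markov's inequality it is $O(\delta)$ with probability at least $9/10$. The three failure probabilities add up to less than $1/3$.

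\emph{The operation count.} The sampler $\hat g^i$ makes at most $CL^6$ calls to samplers $\hat g^l$ with $l<i$. The recursion has depth at most $N$, so one evaluation involves at most $CL^{6N}$ calls in all.

The exponential times do not depend on the Brownian paths, so they can be drawn first. They determine a finite tree of Brownian segments attached to the given history. Each call needs only the value, at one point of this tree, of the state formed by $Y$ and the at most $N$ vectors $X^K$ in use. This state is a stationary linear diffusion of dimension at most $k+Nd$. Its invariant law and its transition laws are Gaussian, and are obtained from a Lyapunov equation and matrix exponentials. It can therefore be simulated exactly along the tree in chronological order, at a cost polynomial in $k+Nd$ per point.

There are at most $CJ^{C_p}$ evaluations and gradient steps in all. Adding the cost of Section~\ref{ss:norm} gives \eqref{eq:time}.

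Finally, once the seed is frozen, each state on a simulated branch is an affine function of a past state on the observed history. So $\tilde u^l$ is a finite composition of affine maps and $\nabla c$, applied to finitely many lagged states. This description of $\hat x$ is written down within the same operation bound.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:erg}}
(i) Given a strategy $(X,\theta)$, trade at rate $\theta_t+X\mathbf1_{\{t\le1\}}$, starting from zero displacement. After time $1$ the displacement is $X_t$, so the long-run average loss is $\cJ(X,\theta)$.

Conversely, take a progressively measurable control with finite long-run average loss. Then $|X_T|_2$ is bounded along some sequence $T\to\infty$. For such $T$ define
\[
(X^0_t,\theta^0_t)=\begin{cases}(X_t,\theta_t),&0\le t<T,\\ \big((T+1-t)X_T,\,-X_T\big),&T\le t<T+1,\\ (0,0),&\text{otherwise}.\end{cases}
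\]
Then $dX^0_t=\theta^0_tdt-\mathbf1_{[0,T]}(t)\,d\xi_t$ on the whole line. The pair
\[
(X',\theta')=\frac1T\int_\R(X^0_s,\theta^0_s)\circ\tau_{-s}\,ds
\]
is $\cF_0$-measurable, and $X'_t=T^{-1}\int X^0_{t-r}\circ\tau_r\,dr$. Since $\int\mathbf1_{[0,T]}(t-r)\,dr=T$, the stochastic Fubini theorem gives \eqref{eq:dyn}. By Minkowski's and Jensen's inequalities,
\[
|\Gamma^{1/2}X'|_2\le\Big(\frac1T\int_0^T|\Gamma^{1/2}X_t|_2^2\,dt\Big)^{1/2}+O(1/T),\qquad\|\theta'\|_p\le\Big(\frac1T\int_0^T\E c(\theta_t)\,dt\Big)^{1/p}+O(1/T).
\]
Letting $T\to\infty$ shows that $\lambda$ is at most the long-run average loss.

(ii) Call the constant $\lambda'$. As $c$ is even, $D\varpi\cdot\theta+c(\theta)\ge-\Phi(D\varpi)$ for all $\theta$. For any strategy, It\^o's formula and \eqref{eq:corr} therefore give $0=\E[\varpi(X_1)-\varpi(X)]\ge\lambda'-\cJ(X,\theta)$. The growth of $D\varpi$ justifies taking expectations. Hence $\lambda'\le\lambda$.

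Now choose a Borel feedback $\theta(x)\in-\partial\Phi(D\varpi(x))$, for which equality holds above. It is locally bounded. By \cite{V}, the controlled equation started at $0$ has a strong solution up to its explosion time. Apply It\^o's formula up to the exit times of balls. The expected cost accumulated before time $T$ and before explosion is then at most $|\lambda'|T+\varpi(0)-\inf\varpi$. So the trading rate is integrable up to that time, and there is no explosion. The same computation now bounds the expected cost on $[0,T]$ by $\lambda'T+\varpi(0)-\inf\varpi$. By (i), $\lambda\le\lambda'$.\qed

\subsection{Proof of Proposition~\ref{prop:formula}}
For a linear strategy, $\theta$ is a centered Gaussian vector, so $\|\theta\|_p=\gamma_p\mx\theta$. By the scaling in Lemma~\ref{lem:scale}, the infimum of $|X|_2\mx\theta$ over linear strategies equals that of $\frac12|X|_2^2+\frac12\mx\theta^2$. By H\"older's inequality, $\mx\theta^2$ is the infimum of $\E[\theta\cdot\Lambda_w\theta]$ over the open simplex. Exchange the two infima and apply Lemma~\ref{lem:LQ} with $K=\Lambda_w^{-1/2}$. The common value is $\varrho$, and it is approached by the feedbacks $\theta=-KX$. Brownian scaling multiplies $K$ by a scalar. Lemma~\ref{lem:scale} now gives the formula for $\lambda_1$, and Theorem~\ref{thm:poly}(iii) gives the lower bound.\qed

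\subsection{Proofs of Propositions~\ref{prop:sharp} and~\ref{prop:bad}}
Let $P:\R^d\to\R^\nu$ be linear and onto, with quotient norm $\|y\|_P=\min\{\|\theta\|:P\theta=y\}$. Take $F=0$, $k=d$, and an invertible $\sigma$ such that $P\sigma B$ is a standard Brownian motion. For $t>0$ let $\Gamma_t=P^\top P+tI$. Let $\lambda^P$ be the value of the $\nu$-dimensional problem with target $P\sigma B$, risk matrix $I$, and cost $\|\cdot\|_P^p$.

\begin{lemma}\label{lem:lift}
The value $\lambda(\Gamma_t)$ satisfies $\limsup_{t\downarrow0}\lambda(\Gamma_t)\le\lambda^P$.
\end{lemma}

\begin{proof}
Take a nearly optimal strategy $(\bar X,\bar\theta)$ for $\lambda^P$. By Lemma~\ref{lem:taylor}, we may assume that it has finite degree, so that $\bar\theta\in L^2$. We may also assume that it is odd in $\omega$: its odd part is again a strategy, with no larger loss.

Choose a Borel map $\psi$ with $P\psi(y)=y$ and $\|\psi(y)\|=\|y\|_P$. Taking its odd part preserves both properties, so we may assume that $\psi$ is odd. Let $P^+$ be a linear right inverse of $P$, and put $e=\psi(\bar\theta)-P^+\bar\theta$. Then $e\in L^2$, $\E e=0$ and $Pe=0$. For $r>0$ put
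\[
U=r^{-1}A_{rI}e-\int_{-\infty}^0e^{rs}(I-P^+P)\sigma\,dB_s .
\]
Then $X=P^+\bar X+U$ and $\theta=\psi(\bar\theta)-rU$ form a strategy with $PX=\bar X$. As $r\downarrow0$, the mean ergodic theorem gives $A_{rI}e\to0$ in $L^2$, and hence $rU\to0$ in $L^2$. Let first $t\downarrow0$ and then $r\downarrow0$. The loss of $(X,\theta)$ converges to that of $(\bar X,\bar\theta)$.
\end{proof}

For a linear strategy in $\R^d$, write $\bar X=PX$ and $\bar\theta=P\theta$. Then $|\Gamma_t^{1/2}X|_2\ge|\bar X|_2$. It\^o's formula and stationarity give, for every symmetric matrix $W$,
\begin{equation}\label{eq:ito}
\tfrac12\Tr W=-\langle W\bar X,\bar\theta\rangle .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Lemma~\ref{lem:scale}, multiplying $c$ by a constant does not change $\lambda_1/\lambda$. So we take $c(\theta)=d^{-1}\sum_i|\theta_i|^p$. Fix $\nu$ and a typical realization of independent standard Gaussian vectors $g_1,g_2,\dots$ in $\R^\nu$. Put $P\theta=d^{-1}\sum_{i\le d}\theta_ig_i$.

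The dual of $\|\cdot\|_P$ is $y\mapsto(d^{-1}\sum_i|g_i\cdot y|^m)^{1/m}$. As $d\to\infty$, it converges to $\gamma_m|y|$ by the law of large numbers. The convergence is uniform on the unit sphere, by convexity. Hence $\|y\|_P=(1+o(1))|y|/\gamma_m$ uniformly. In the quotient problem, the feedback $\bar\theta=-\bar X$ has $|\bar X|_2^2=\nu/2$. So Lemma~\ref{lem:scale} gives
\[
\lambda^P\le c_p\Big((1+o(1))\frac{\nu}{2\gamma_m}\Big)^{2p/(p+2)} .
\]

Now take any linear strategy in $\R^d$. The matrix $\Sigma=\E[\bar X\bar X^\top]$ is invertible by \eqref{eq:ito}. With $W=\Sigma^{-1/2}$ we have $|g_i\cdot W\bar X|_2=|g_i|$. Jensen's inequality, \eqref{eq:ito} and H\"older's inequality give
\[
\frac{\nu^{3/2}}{2|\bar X|_2}\le\tfrac12\Tr W\le\frac1d\sum_i|\theta_i|_2|g_i|\le\frac{\|\theta\|_p}{\gamma_p}\,M_d,\qquad M_d=\Big(\frac1d\sum_i|g_i|^m\Big)^{1/m}.
\]
Thus $\lambda_1(\Gamma_t)\ge c_p\big(\gamma_p\nu^{3/2}/(2M_d)\big)^{2p/(p+2)}$ for every $t>0$. Let $t\downarrow0$ using Lemma~\ref{lem:lift}, then let $d\to\infty$, and finally $\nu\to\infty$. Since $\lim_dM_d$ is asymptotic to $\sqrt\nu$, the claim follows.
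\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Choose $P$ with $\max_i|y_i|\le\|y\|_P\le2\max_i|y_i|$. In the quotient problem, use the feedback $\bar\theta_i=-s\sgn(\bar X_i)$. Each $|\bar X_i|$ is a reflected Brownian motion with drift $-s$. Started at zero, its second moment never exceeds the stationary value $1/(2s^2)$. By Proposition~\ref{prop:erg}(i) with $s=\nu^{1/(p+2)}$,
\[
\lambda^P\le\frac{\nu}{4s^2}+(2s)^p\le5\nu^{p/(p+2)} .
\]

Now take a linear strategy in $\R^d$ and put $V=|\bar X|_2^2$. At least $\nu/2$ indices satisfy $|\bar X_i|_2^2\le2V/\nu$. For two such indices $i\ne j$, apply \eqref{eq:ito} with $W=(e_i-e_j)(e_i-e_j)^\top$, where $(e_i)$ is the standard basis. It gives $|\bar\theta_i-\bar\theta_j|_2\ge(\nu/(8V))^{1/2}$. The vector $\bar\theta$ is centered Gaussian, so Sudakov's minoration yields
\[
\|\theta\|_p\ge\E\max_i|\bar\theta_i|\ge c_0\,(\nu\log\nu/V)^{1/2}
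\]
with an absolute constant $c_0>0$. By Lemma~\ref{lem:scale}, $\lambda_1(\Gamma_t)\ge(\nu\log\nu)^{p/(p+2)}/C_p$ for all $t>0$. Lemma~\ref{lem:lift} completes the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{A} R. Almgren. Optimal execution with nonlinear impact functions and trading-enhanced risk. \emph{Appl. Math. Finance} 10 (2003).
\bibitem{AC} R. Almgren and N. Chriss. Optimal execution of portfolio transactions. \emph{J. Risk} 3 (2001).
\bibitem{ATHL} R. Almgren, C. Thum, E. Hauptmann and H. Li. Direct estimation of equity market impact. \emph{Risk} 18 (2005).
\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BM} G. Barles and J. Meireles. On unbounded solutions of ergodic problems in $\R^m$ for viscous Hamilton--Jacobi equations. \emph{Comm. Partial Differential Equations} 41 (2016).
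\bibitem{BCE} E. Bayraktar, T. Cay\'e and I. Ekren. Asymptotics for small nonlinear price impact: a PDE approach to the multidimensional case. \emph{Math. Finance} 31 (2021). arXiv:1811.06650.
\bibitem{Be} W. Beckner. Inequalities in Fourier analysis. \emph{Ann. of Math.} 102 (1975).
\bibitem{BIMS} X. Brokmann, D. Itkin, J. Muhle-Karbe and P. Schmidt. Tackling nonlinear price impact with linear strategies. \emph{Math. Finance} 35 (2025), 422--440.
\bibitem{CC} S. Cacace and F. Camilli. A generalized Newton method for homogenization of Hamilton--Jacobi equations. \emph{SIAM J. Sci. Comput.} 38 (2016).
\bibitem{CRT} J. Cai, M. Rosenbaum and P. Tankov. Asymptotic lower bounds for optimal tracking: a linear programming approach. \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{CHMK} T. Cay\'e, M. Herdegen and J. Muhle-Karbe. Trading with small nonlinear price impact. \emph{Ann. Appl. Probab.} 30 (2020), 706--746.
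\bibitem{CCG} S. Cetin, Y. Chen and D. A. Goldberg. Online stochastic packing and combinatorial allocation with general correlations. arXiv:2508.13458.
\bibitem{Ep} J. B. Epperson. The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel. \emph{J. Funct. Anal.} 87 (1989).
\bibitem{EI} A. Eskenazis and P. Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1902.02406.
\bibitem{FW} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3 (1956).
\bibitem{GP} N. G\^arleanu and L. H. Pedersen. Dynamic portfolio choice with frictions. \emph{J. Econom. Theory} 165 (2016).
\bibitem{GW} P. Guasoni and M. H. Weber. Nonlinear price impact and portfolio choice. \emph{Math. Finance} 30 (2020), 341--376.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen and T. Kruse. Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities. \emph{Found. Comput. Math.} 22 (2022).
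\bibitem{I} N. Ichihara. Large time asymptotic problems for optimal stochastic control with superlinear cost. \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{J} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Ma} B. Maurey. Type, cotype and $K$-convexity. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~2. North-Holland, 2003.
\bibitem{MMKS} L. Moreau, J. Muhle-Karbe and H. M. Soner. Trading with small price impact. \emph{Math. Finance} 27 (2017).
\bibitem{P} G. Pisier. Holomorphic semi-groups and the geometry of Banach spaces. \emph{Ann. of Math.} 115 (1982).
\bibitem{V} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39 (1981).
\bibitem{We} F. B. Weissler. Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup. \emph{J. Funct. Anal.} 32 (1979).
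\bibitem{ZJ} J. Zhang and P. Jaillet. Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392.
\end{thebibliography}}

\end{document}
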